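\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1.}\;\;}

\begin{document}

\title{Tight complexity of Allen's interval algebra\\ under the Exponential Time Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the satisfiability problem for networks of Allen's relations on $n$ intervals. Exhaustive search solves it in time $2^{O(n\log n)}$, and it has been open whether time $2^{O(n)}$ suffices. We prove that, under the Exponential Time Hypothesis, time $2^{\Omega(n\log n)}$ is necessary. The proof views intervals as points of a grid and compresses a colouring problem on $N$ vertices into networks with $O(N/\log N)$ variables. It yields the same tight bound for the cardinal direction calculus, for partially ordered time, and for the region connection calculi RCC5 and RCC8. Finally, we classify the fragments of the interval algebra that contain ``overlaps'' and ``during'' and whose relations exclude coinciding endpoints: each of them has polynomial, $2^{\Theta(n)}$, or $2^{\Theta(n\log n)}$ time complexity.
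\end{abstract}

\section{Introduction}\label{sec:intro}

Two intervals of a linear order stand in exactly one of thirteen relations, which Allen \cite{All83} proposed as a vocabulary for qualitative reasoning about time. Two decision problems have grown around this vocabulary. The first is satisfiability in the modal logic of Halpern and Shoham \cite{HS91}. It is undecidable, but sharp bounds are known for its fragments. Montanari, Puppis, Sala, and Sciavicco \cite{MPSS10} proved that the fragment $AB\bar B$ is EXPSPACE-complete over the natural numbers. They worked in Venema's compass picture \cite{Ven90}, where the interval $[x,y]$ is the point $(x,y)$ of a grid. Their question about adding the modality $\bar A$ was answered in \cite{MPS10}, and all fragments over the natural numbers are classified in \cite{BDMSS12}.

The second problem is the one Allen started from. One is given $n$ interval variables and, for some pairs of them, a set of admissible relations, and one asks whether all these constraints can be met. This \emph{network satisfiability problem} is NP-complete \cite{VK86}, and its polynomial fragments are known \cite{GS93,NB95,KJJ03}. Its time complexity, however, has remained undetermined. Trying all orderings of the endpoints takes time $2^{O(n\log n)}$ \cite{JL17}. Eriksson and Lagerkvist lowered the bound, up to polynomial factors, to $(1.0615n)^n$ \cite{EL21} and then to $(cn/\log n)^n$ for a constant $c$ \cite{EL23a}. Both bounds are still of the form $2^{\Theta(n\log n)}$, whereas the known lower bounds are at most single exponential. The situation is the same for the region connection calculus \cite{JLO21} and for partially ordered time \cite{EL23b}. The central question of this line of work is whether time $2^{O(n)}$ can be reached. It was taken up most recently by Lagerkvist, Groven, and Eriksson \cite{LGE26}.

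Lower bounds of the form $2^{\Omega(n\log n)}$ are known for richer ordering problems, which use numerical constants or constraints on arbitrary quadruples of points \cite{KG13,DJOO20}. They do not carry over to interval networks. A network can only constrain the four endpoints of two of its intervals, so every new pair of points costs a new variable.

In this paper, we answer the question in the negative, assuming the Exponential Time Hypothesis (ETH). There is $\delta>0$ such that satisfiability of interval networks cannot be decided in time $O(n^{\delta n})$, even when only three relations are used. The same holds for the cardinal direction calculus, partially ordered time, RCC5, and RCC8. In all five cases, the known algorithms are thus optimal up to a constant factor in the exponent. The compass picture also explains where the cost comes from. Relations that constrain the two axes independently admit a single-exponential algorithm, while a relation that couples the strict orders on the two axes gives the full lower bound. For relations that exclude coinciding endpoints, this leads to a trichotomy.

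The proof compresses 3-colouring into a problem of placing tokens on a grid. Two of its ingredients are borrowed. Packing many small variables into a large one is used by Traxler \cite{Tra08} and by Cygan et al.\ \cite{CFG17}. Guessing how often each value occurs, so that only a permutation remains to be found, comes from the lower bound for subgraph isomorphism in \cite{CFG17}. In those works, two variables may be related by a complicated table, which Allen's relations cannot express. The new step arranges the variables on a grid in such a way that every table entry becomes a statement ``these two tokens are not in the same row'' or ``not in the same column''.

Section \ref{sec:networks} introduces networks and the placement problem. Section \ref{sec:compression} proves the compression theorem, and Section \ref{sec:encoding} encodes placements by networks. Section \ref{sec:bounds} derives the tight bounds and the trichotomy. The conclusions list some consequences and the questions that remain.

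\section{Networks of Allen's relations}\label{sec:networks}

In this section, we define the problems under study, describe their geometric interpretation, and introduce the intermediate problem on which all our reductions rely. We write $[k]$ for $\{1,\dots,k\}$.

\subsection{Syntax and semantics}

An interval is a set $[x,y]$ with rational endpoints $x<y$. Only the order of finitely many endpoints will matter, so natural or real endpoints would give the same problem. For $I=[x,y]$ and $J=[x',y']$, we put
\[
\begin{array}{lll@{\qquad\quad}lll}
I\,L\,J&\text{iff}&y<x', & I\,B\,J&\text{iff}&x=x'\text{ and }y'<y,\\
I\,A\,J&\text{iff}&y=x', & I\,E\,J&\text{iff}&x<x'\text{ and }y'=y,\\
I\,O\,J&\text{iff}&x<x'<y<y', & I\,D\,J&\text{iff}&x<x'\text{ and }y'<y.
\end{array}
\]
The \emph{basic relations} are these six, their converses $\bar L,\bar A,\bar O,\bar B,\bar E,\bar D$, and equality. The \emph{interval algebra} consists of all unions of basic relations. A \emph{network} over a set $\Gamma$ of such relations is a set of constraints $u\,R\,v$, where $R\in\Gamma$ and $u,v$ are distinct variables. The problem $\Sat(\Gamma)$ asks whether some assignment of intervals to the variables satisfies all constraints. Running times are measured in the number $n$ of variables; a network has $O(n^2)$ constraints.

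Networks of the following calculi are defined in the same way from their basic relations.
\begin{itemize}
\item In the \emph{cardinal direction calculus} \cite{Lig98}, variables denote points of $\bbQ^2$. A basic relation prescribes one of $<,=,>$ on each coordinate.
\item In \emph{partially ordered time} \cite{BJ03}, variables denote elements of an arbitrary partial order. The basic relations are $<$, $=$, $>$, and incomparability.
\item In \emph{RCC5} and \emph{RCC8} \cite{RCC92}, variables denote non-empty regular closed subsets of a topological space. The basic relations of RCC5 are equality, proper inclusion and its converse, disjointness of interiors, and partial overlap. RCC8 refines them according to whether boundaries touch.
\end{itemize}

ETH states that, for some $\varepsilon>0$, satisfiability of 3-CNF formulas with $n$ variables cannot be decided in time $O(2^{\varepsilon n})$. We use it only through the following standard consequence.

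\begin{proposition}[\cite{IPZ01}; see also \cite{CFG17}]\label{prop:eth}
Under ETH, there is $\gamma>0$ such that 3-colourability of graphs with $N$ vertices and maximum degree at most $4$ cannot be decided in time $O(2^{\gamma N})$.
\end{proposition}

We say that a problem \emph{needs time} $2^{\Omega(f(n))}$ if, for some $\delta>0$, it cannot be solved in time $O(2^{\delta f(n)})$. If it can also be solved in time $2^{O(f(n))}$, we say that it \emph{has complexity} $2^{\Theta(f(n))}$.

\subsection{The compass picture}

Two intervals are \emph{concurrent} if their interiors intersect. The basic relation between concurrent intervals $[x,y]$ and $[x',y']$ is determined by comparing $x$ with $x'$ and $y$ with $y'$. This identifies the nine basic relations other than $L,A,\bar L,\bar A$ with the elements of $\{<,=,>\}^2$. In particular, the four open quadrants are
\[
O=(<,<),\qquad D=(<,>),\qquad \bar O=(>,>),\qquad \bar D=(>,<).
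\]

\begin{definition}
The \emph{core} of a relation $R$ is the set of elements of $\{<,=,>\}^2$ that $R$ contains. The relation is \emph{rectangular} if its core is a Cartesian product, possibly empty. It is \emph{twisted} if the intersection of its core with $\{<,>\}^2$ is not a Cartesian product.
\end{definition}

For example, $L\cup\bar L$ and all basic relations are rectangular, while $O\cup\bar O$ is twisted.

A \emph{planar network} has variables ranging over $\bbQ^2$ and constraints of two kinds. A \emph{quadrant constraint} says that one point is strictly north-east, north-west, south-east, or south-west of another. A \emph{concordance constraint} on $(x,y)$ and $(x',y')$ says that $(x-x')(y-y')>0$. A \emph{weak solution} must satisfy the quadrant constraints, but only $(x-x')(y-y')\ge0$ for the concordance constraints.

\begin{lemma}\label{lem:transfer}
Let $R$ be twisted. A planar network with $n$ variables and $m$ constraints can be translated in polynomial time into a network over $\{O,D,R\}$ with $n+1$ variables and $O(n+m)$ constraints. The latter is satisfiable if the former has a solution, and unsatisfiable if the former has no weak solution.
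\end{lemma}

\begin{proof}
Add a variable $z$ and require $u\,D\,z$ for all other variables $u$. If $z=[a,b]$, then these variables are pairwise concurrent and range over $(-\infty,a)\times(b,\infty)$. Both factors are order-isomorphic to $\bbQ$.

A subset of $\{<,>\}^2$ that is not a product either consists of two opposite quadrants or has three elements. Taking converses exchanges opposite quadrants. Hence the quadrants allowed by the conjunction of $u\,R\,v$ and $v\,R\,u$ are either exactly $O,\bar O$ or exactly $D,\bar D$. Identify $(-\infty,a)\times(b,\infty)$ with $\bbQ^2$, reversing the second axis in the second case. The conjunction then follows from $(x-x')(y-y')>0$ and implies $(x-x')(y-y')\ge 0$, and we use it for the concordance constraints. Each quadrant constraint becomes $O$ or $D$, with its arguments in a suitable order.
\end{proof}

\subsection{Tokens, tracks, and conflicts}

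\begin{definition}\label{def:placement}
A \emph{placement instance} of \emph{side} $k$ consists of
\begin{itemize}
\item a finite set of \emph{tokens};
\item for each token $u$, a \emph{track} $\tau_u(1),\dots,\tau_u(\ell_u)$, which is a non-empty sequence of \emph{cells} of $[k]^2$ that increases strictly in both coordinates;
\item two sets $C_1,C_2$ of unordered pairs of distinct tokens, called \emph{conflicts}.
\end{itemize}
A \emph{solution} chooses $p(u)\in[\ell_u]$ for each token $u$ so that, for $s\in\{1,2\}$ and $\{u,v\}\in C_s$, the cells $\tau_u(p(u))$ and $\tau_v(p(v))$ differ in coordinate $s$.
\end{definition}

The \emph{weight} of an instance is the sum of $k^2$, the number of tokens, and the lengths of the \emph{distinct} tracks. Conflicts do not contribute to the weight. The \emph{degree} of an instance is the maximum degree of the graph $C_1\cup C_2$.

\section{Compressing graph colouring into placement}\label{sec:compression}

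In this section, we reduce 3-colouring to placement instances whose weight is smaller than the graph by a logarithmic factor. We first distribute the graph over a grid in small packets, then collect the packets into bundles, and finally turn each bundle into a track.

Fix a graph $G$ with $N$ vertices and maximum degree at most $4$, where $N$ is large, and put
\[
r=\bigl\lfloor \tfrac1{20}\log_3N\bigr\rfloor,\qquad q=3^r,\qquad k=q^8 .
\]
Thus $q=\Theta(N^{1/20})$ and $k^2=q^{16}\le N^{4/5}$.

\subsection{Packets and bundles}

An \emph{incidence} is a pair $(v,e)$, where $v$ is an endpoint of the edge $e$. There are at most $4N$ incidences. Two distinct incidences are \emph{$1$-linked} if they have the same vertex and \emph{$2$-linked} if they have the same edge. Each incidence is linked to at most four others. An assignment of three colours to a set of incidences is \emph{proper} if $1$-linked incidences receive equal colours and $2$-linked incidences receive different ones. Clearly, $G$ is 3-colourable iff the set of all incidences has a proper assignment.

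\begin{lemma}\label{lem:spread}
In polynomial time, one can assign the incidences to cells of $[k]^2$ so that $s$-linked incidences agree in coordinate $s$, for $s\in\{1,2\}$, and each cell receives $O(N/k^2)$ incidences.
\end{lemma}

\begin{proof}
Give each vertex $v$ a number $f(v)\in[k]$, using each number at most $\lceil N/k\rceil$ times. We choose a number $g(e)\in[k]$ for one edge $e$ after another, and put $(v,e)$ in the cell $(f(v),g(e))$. Call a cell \emph{full} if it holds at least $\mu=12\lceil N/k\rceil/k$ incidences. At most $4\lceil N/k\rceil$ incidences have any given first coordinate, so at most $k/3$ cells with that coordinate are full. For $e=\{v,v'\}$, we can therefore choose $g(e)$ so that neither $(f(v),g(e))$ nor $(f(v'),g(e))$ is full. In the end, each cell holds fewer than $\mu+2=O(N/k^2)$ incidences.
\end{proof}

Split the contents of each cell into non-empty \emph{packets} of $r$ incidences, allowing one smaller packet per cell. The number of packets is
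\[
n_0\;\le\;4N/r+k^2\;=\;O(N/\log N).
\]
The coordinates of a packet are those of its cell, and two packets are \emph{aligned} if they agree in some coordinate. By Lemma \ref{lem:spread}, the largest number $\lambda$ of packets in one row or column is $O(N/k)$.

Two distinct packets are \emph{$s$-linked} if an incidence of one is $s$-linked to an incidence of the other. We use the same term for two disjoint sets of packets. A packet is linked to at most $4r$ others, and $s$-linked packets agree in coordinate $s$.

\begin{lemma}\label{lem:bundles}
In polynomial time, one can partition the packets into \emph{bundles} such that:
\begin{enumerate}
\item[(a)] the packets of each bundle can be listed so that both coordinates increase strictly;
\item[(b)] if distinct bundles $X,Y$ are $s$-linked, then exactly one pair in $X\times Y$ agrees in coordinate $s$;
\item[(c)] all bundles have $q$ packets, except for $O(N/q)$ bundles with a single packet.
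\end{enumerate}
\end{lemma}

\begin{proof}
We build bundles of size $q$ for as long as we can, adding one packet at a time. The packets left over become singletons. A packet is \emph{free} if it has not been used yet.

\step{Blocked packets}
Let $X$ be the bundle under construction. A free packet $w$ is \emph{blocked} if there are a packet $w_0\in X$ and a finished bundle $Y$ such that one of $w,w_0$ is linked to a packet of $Y$ and the other is aligned with a packet of $Y$.

At most $4rq$ finished bundles are linked to $X$, and each of them is aligned with at most $2q\lambda$ packets. At most $2q\lambda$ finished bundles contain a packet aligned with a packet of $X$, and each of them is linked to at most $4rq$ packets. Hence, at any moment, at most $\beta=16rq^2\lambda$ packets are blocked.

\step{Construction}
Cut the grid into $q^2\times q^2$ squares of side $q^6$. Each square contains $O(N/q^4)$ packets. Call a square \emph{rich} if it contains more than $\beta$ free packets. A \emph{diagonal} consists of the squares in the positions $(i,j)$ with a fixed value of $j-i$. If some diagonal contains $q$ rich squares, we form a bundle by taking from each of them in turn a free packet that is not blocked. This bundle satisfies (a).

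There are fewer than $2q^2$ diagonals, so fewer than $2q^3$ squares are rich when the process stops. The number of free packets is then at most
\[
2q^3\cdot O(N/q^4)+q^4\beta\;=\;O(N/q)+O(rN/q^2)\;=\;O(N/q),
\]
which proves (c).

\step{Uniqueness}
Let $w\in X$ and $w'\in Y$ be $s$-linked, so that they agree in coordinate $s$. Suppose that another pair $(w_0,w_0')\in X\times Y$ also agrees in coordinate $s$. By (a), we have $w_0\ne w$ and $w_0'\ne w'$. Thus neither bundle is a singleton, and by symmetry we may assume that $Y$ was finished first. Whichever of $w,w_0$ was added to $X$ later was blocked at that moment, a contradiction. This proves (b).
\end{proof}

\subsection{A compression theorem}

The natural next step would be to let each packet choose its colours. We do the reverse: each token carries a fixed code for colours, and chooses the packet that receives it. By property (b), two tokens from $s$-linked bundles can agree in coordinate $s$ at only one pair of packets. We therefore know in advance whether such an agreement must be forbidden.

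\begin{theorem}\label{th:compression}
In time $2^{O(N/\log N)}$, one can list placement instances such that $G$ is 3-colourable iff at least one of them has a solution. Each instance has weight $O(N/\log N)$, tracks of length at most $q$, and degree $O(q^3)$.
\end{theorem}

\begin{proof}
If some packet has no proper assignment, we output the empty list. Otherwise, each packet has between $1$ and $3^r=q$ proper assignments, and we fix a surjection from $[q]$ onto them. In this way, every \emph{code} in $[q]$ denotes a proper assignment of every packet.

\step{The instances}
We produce one instance for each way of choosing, for every bundle $X$, a multiset of $|X|$ codes. There are $\binom{2q-1}{q}\le4^q$ choices for a bundle of size $q$, and $q$ choices for a singleton. By Lemma \ref{lem:bundles}(c), the number of instances is at most $4^{n_0}q^{O(N/q)}=2^{O(N/\log N)}$.

Given such a choice, each bundle $X$ contributes $|X|$ tokens, which carry the codes of its multiset. Their common track lists the cells of $X$ in increasing order. The conflicts are as follows.
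\begin{enumerate}
\item Any two tokens of the same bundle form a pair in $C_1$.
\item Let $u,v$ be tokens of distinct $s$-linked bundles $X,Y$, and let $(w,w')\in X\times Y$ be the unique pair that agrees in coordinate $s$. Colour $w$ according to the code of $u$, and $w'$ according to the code of $v$. We put $\{u,v\}$ in $C_s$ iff this violates an $s$-link between an incidence of $w$ and an incidence of $w'$.
\end{enumerate}
There are $n_0$ tokens, and the distinct tracks have total length at most $n_0$. The weight is thus at most $2n_0+k^2=O(N/\log N)$. A bundle is linked to at most $4rq$ others, so the degree is at most $q+4rq^2=O(q^3)$.

\step{From a solution to a colouring}
By the conflicts of the first kind, a solution places exactly one token of each bundle on each packet of that bundle. Colour every packet according to the code of its token. Links inside a packet are respected. Consider an $s$-link between distinct packets $w,w'$, occupied by tokens $u,v$. These packets agree in coordinate $s$, so they lie in distinct bundles by Lemma \ref{lem:bundles}(a), and they form the unique pair in item 2. Since $u$ and $v$ agree in coordinate $s$, we have $\{u,v\}\notin C_s$. Hence the link is respected.

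\step{From a colouring to a solution}
Given a proper assignment of all incidences, choose for each packet a code that denotes its colours. In the instance defined by the resulting multisets, place each token on the packet from which its code came. The conflicts of the first kind are satisfied by Lemma \ref{lem:bundles}(a). If a conflict $\{u,v\}\in C_s$ of the second kind were violated, then $u$ and $v$ would occupy the packets $w$ and $w'$ of item 2. The assignment would then violate an $s$-link, which is impossible.
\end{proof}

\section{Encoding placements by networks}\label{sec:encoding}

In this section, we translate placement instances into networks, first in the plane and then over partial orders. An instance may have many more conflicts than tokens, so we cannot afford a new variable for each conflict.

\subsection{An encoding in the plane}

\begin{lemma}\label{lem:planar}
A placement instance of weight $M$ can be translated in polynomial time into a planar network with $O(M)$ variables. The network has a solution if the instance has one, and no weak solution otherwise. If the side and the degree are bounded by constants, the network has $O(M)$ constraints.
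\end{lemma}

\begin{proof}
We describe two auxiliary devices and then the network.

\step{Comparisons and constants}
Write $u<_sv$ if coordinate $s$ of $u$ is smaller than that of $v$. We express $u<_1v$ by a fresh point north-east of $u$ and north-west of $v$, and $u<_2v$ symmetrically.

We shall use finitely many \emph{constants}, that is, fixed points no two of which agree in a coordinate. Each constant becomes a variable, and we require $c<_sc'$ whenever $c'$ is the next constant after $c$ in coordinate $s$. Increasing bijections of the two axes preserve all constraints. We may thus assume that, in a weak solution, the constants have their intended values.

\step{Confinement}
Let $c_a=(x_a,y_a)$, for $a\in[\ell]$, be a sequence in which both coordinates grow by at least $1$ at each step. Let $t^+$ denote a number in $(t,t+\frac18)$ and $t^-$ a number in $(t-\frac18,t)$. These numbers are chosen afresh at each occurrence, so that no two constants agree in a coordinate. To \emph{confine} a variable $u$ to the sequence, we require it to be north-east of $(x_1^-,y_1^-)$, south-west of $(x_\ell^+,y_\ell^+)$, and concordant with the constants
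\[
P_a=(x_a^+,\,y_{a+1}^-)\qquad\text{and}\qquad Q_a=(x_{a+1}^-,\,y_a^+)\qquad(1\le a<\ell).
\]
These $2\ell$ constants are shared by all variables confined to the same sequence.

Each point $c_a$ satisfies the requirements. Conversely, let $u=(x,y)$ in a weak solution. Since $P_a$ is strictly north-west of $Q_a$, the point $u$ is coordinatewise either at most both of them or at least both of them. In the first case, $x<x_a+\frac18$ and $y<y_a+\frac18$. In the second, $x>x_{a+1}-\frac18$ and $y>y_{a+1}-\frac18$. Take the least $a$ for which the first case holds, or $a=\ell$ if there is none. Then $u$ differs from $c_a$ by less than $\frac18$ in each coordinate. We call $a$ the \emph{index} of $u$.

\step{The network}
Each token $u$ becomes a variable confined to its track. For the conflicts in $C_1$, we give $u$ two helpers $u'$ and $u''$, confined respectively to
\[
\bigl(i-\tfrac14,\;i+\tfrac14\bigr)_{i\in[k]}\qquad\text{and}\qquad\bigl(i+\tfrac14,\;i-\tfrac14\bigr)_{i\in[k]}.
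\]
We require $u'<_1u$, $\,u<_1u''$, and $u''<_2u'$. For each $\{u,v\}\in C_1$, we require $u'$ and $v''$ to be concordant. The conflicts in $C_2$ are treated with two more helpers per token, with the axes exchanged. The bounds on the numbers of variables and constraints are immediate.

\step{Correctness}
Given a solution of the instance, put each token exactly on its cell $(i,j)$. Put its helpers for $C_1$ on the $i$-th points of their sequences, and its helpers for $C_2$ on the $j$-th points. All constraints can then be met, because $(i-\frac14,i+\frac14)$ and $(h+\frac14,h-\frac14)$ are concordant for all integers $i\ne h$.

Conversely, take a weak solution and let $p(u)$ be the index of $u$. Let $i$ be the first coordinate of $\tau_u(p(u))$, and let $i',i''$ be the indices of $u',u''$. Each coordinate in the three comparisons is within $\frac38$ of the corresponding integer. The comparisons therefore give $i'\le i\le i''\le i'$, so $i'=i''=i$. If the tokens of a conflict $\{u,v\}\in C_1$ had the same $i$, then $u'$ would be strictly north-west of $v''$, which is forbidden. The argument for $C_2$ is symmetric.
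\end{proof}

\subsection{An encoding in partial orders}

The elements of a partial order have no coordinates, so we measure their positions against chains of marks. A violated conflict will produce a forbidden inequality by transitivity. To save variables, about $q$ tokens must share each chain. The next lemma ensures that this sharing creates no spurious violations. We write $u\sim_iv$ if $u$ and $v$ lie in the same class of a partition $\pi_i$.

\begin{lemma}\label{lem:partitions}
Let $H$ be a graph with $n$ vertices and maximum degree $\Delta$, and let $q\ge1$. In polynomial time, one can find partitions $\pi_1,\dots,\pi_4$ of the vertices, each with at most $n/q+(\Delta+3q+1)^5$ classes, that have the following property. If $\{u,v\}$ and $\{u_2,v_2\}$ are edges and
\[
u\sim_1u_1\sim_2u_2,\qquad v_2\sim_3v_1\sim_4v,
\]
then $u=u_1=u_2$ and $v=v_1=v_2$.
\end{lemma}

\begin{proof}
We construct the partitions in order, with classes of size at most $q$. Let $H_i$ be obtained from $H$ by joining all distinct vertices related by $\sim_j$ for some $j<i$. Its degree is at most $\Delta+3q$. Greedily colour its vertices with $(\Delta+3q+1)^5$ colours, so that distinct vertices at distance at most $5$ get different colours. Then cut each colour class into pieces of size $q$ and at most one smaller piece. The pieces form $\pi_i$.

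Consider the closed walk $u,u_1,u_2,v_2,v_1,v,u$, in which some steps may be stationary. We have $v_1\sim_4v$, and the other five steps join these two vertices in $H_4$. Hence $v_1=v$. Now $v_2\sim_3v_1$, and the remaining four steps join these vertices in $H_3$, so $v_2=v_1$. The same argument in $H_2$ gives $u_1=u_2$, and then in $H_1$ it gives $u=u_1$.
\end{proof}

\begin{lemma}\label{lem:poset}
A placement instance with $n$ tokens, tracks of length at most $q$, and degree $\Delta$ can be translated in polynomial time into an equisatisfiable network of partially ordered time with $O\bigl(n+q(\Delta+3q+1)^5\bigr)$ variables. Its constraints have the forms ``$u<v$'', ``$u\not<v$'', and ``$u<v$ or $v<u$''.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:partitions} to the graph $C_1\cup C_2$.

\step{Layers}
A \emph{layer} $\Lambda$ is based on a partition of the tokens. It has a variable $u^\Lambda$ for each token $u$, and a chain of $q+1$ \emph{marks} for each class. We write
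\[
m^\Lambda_{u,0}<m^\Lambda_{u,1}<\dots<m^\Lambda_{u,q}
\]
for the marks of the class of $u$. We require $u^\Lambda$ to be strictly below or strictly above each of them, and to lie between $m^\Lambda_{u,0}$ and $m^\Lambda_{u,\ell_u}$. In any solution, there is then a unique $p_\Lambda(u)\in[\ell_u]$ such that $u^\Lambda$ lies between the marks numbered $p_\Lambda(u)-1$ and $p_\Lambda(u)$.

\step{Comparing two layers}
To enforce $p_\Lambda\le p_{\Lambda'}$, we add a fresh layer $\Sigma$ with a single class, called a \emph{sink}. For all $u$ and $a$, we require
\begin{equation}\label{eq:sync}
u^\Lambda<u^\Sigma,\qquad m^\Lambda_{u,a}\not<m^\Sigma_{u,a},\qquad
m^{\Lambda'}_{u,a}<m^\Sigma_{u,a},\qquad u^{\Lambda'}\not<u^\Sigma .
\end{equation}
If $a=p_\Sigma(u)<p_\Lambda(u)$, then $m^\Lambda_{u,a}<u^\Lambda<u^\Sigma<m^\Sigma_{u,a}$. If $a=p_{\Lambda'}(u)<p_\Sigma(u)$, then $u^{\Lambda'}<m^{\Lambda'}_{u,a}<m^\Sigma_{u,a}<u^\Sigma$. Both are forbidden, so $p_\Lambda\le p_\Sigma\le p_{\Lambda'}$.

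\step{The network}
There is a layer $0$ with a single class. For each $s\in\{1,2\}$, we attach to it a separate copy of the following construction; we omit $s$ from the names of its layers. Take layers $1,\dots,4$ based on $\pi_1,\dots,\pi_4$, and use four sinks to enforce
\[
p_0\le p_1,\qquad p_2\le p_0,\qquad p_0\le p_3,\qquad p_4\le p_0 .
\]
Require $u^1<u^2$ and $u^3<u^4$ for all tokens $u$. For an ordered pair $(u,v)$ with $\{u,v\}\in C_s$, call $(a,b)$ a \emph{clash} if $\tau_u(a)$ and $\tau_v(b)$ agree in coordinate $s$. For each such pair and each of its clashes, require
\begin{equation}\label{eq:clash}
m^2_{u,a}<m^3_{v,b-1}\qquad\text{and}\qquad m^1_{u,a-1}\not<m^4_{v,b}.
\end{equation}
There are $17$ layers in all, which gives the bound on the number of variables.

\step{Soundness}
Take a solution of the network. If $(a,b)=(p_0(u),p_0(v))$ were a clash of $(u,v)$, we would have
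\[
m^1_{u,a-1}<u^1<u^2<m^2_{u,a}<m^3_{v,b-1}<v^3<v^4<m^4_{v,b},
\]
contradicting \eqref{eq:clash}. Hence $p_0$ solves the placement instance.

\step{Completeness}
Let $p$ solve the instance. For each class of each layer, arrange its marks and token variables in a chain, with the variable of $u$ between the marks $p(u)-1$ and $p(u)$. Add an arc for each constraint of the form $<$ between different layers. Such an arc leads from layer $i$ to layer $i+1$, for some $i\in\{1,2,3\}$, or into a sink. The resulting graph is acyclic, and we take its transitive closure as the partial order. Only the constraints of the form $\not<$ remain to be checked.

In \eqref{eq:sync}, one of $\Lambda,\Lambda'$ is layer $0$, so neither of these layers can be reached from the other. A path from either of them to $\Sigma$ thus uses exactly one arc between layers. A path from $m^\Lambda_{u,a}$ to $m^\Sigma_{u,a}$ would use an arc from $w^\Lambda$ to $w^\Sigma$ with $a<p(w)\le a$. A path from $u^{\Lambda'}$ to $u^\Sigma$ would use an arc between two marks numbered $a$ with $p(u)\le a<p(u)$. Both are impossible.

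Finally, let $(a,b)$ be a clash of $(u,v)$, and suppose that a path leads from $m^1_{u,a-1}$ to $m^4_{v,b}$. It uses exactly three arcs between layers, so it has the form
\[
m^1_{u,a-1}<u_1^1<u_1^2<m^2_{u_2,a'}<m^3_{v_2,b'-1}<v_1^3<v_1^4<m^4_{v,b},
\]
where $(a',b')$ is a clash of $(u_2,v_2)$. Within a layer, the path stays in one class, so $u\sim_1u_1\sim_2u_2$ and $v_2\sim_3v_1\sim_4v$. Lemma \ref{lem:partitions} gives $u=u_1=u_2$ and $v=v_1=v_2$. It follows that
\[
a\le p(u)\le a'\qquad\text{and}\qquad b'\le p(v)\le b .
\]
Both $(a,b)$ and $(a',b')$ are clashes of $(u,v)$, and tracks increase strictly. Hence $a\le a'$ implies $b\le b'$. So $b=b'=p(v)$, and therefore $a=a'=p(u)$. This makes $(p(u),p(v))$ a clash, contrary to the choice of $p$.
\end{proof}

\section{Tight complexity bounds for network satisfiability}\label{sec:bounds}

In this section, we first combine the reductions to obtain the main theorem. We then examine which relations of the interval algebra are responsible for the logarithmic factor in the exponent.

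\subsection{The full calculi}

\begin{theorem}\label{th:main}
Under ETH, network satisfiability has complexity $2^{\Theta(n\log n)}$ for each of the following:
\begin{enumerate}
\item Allen's interval algebra, and already its fragment $\{O,D,R\}$ for any twisted relation $R$;
\item the cardinal direction calculus;
\item partially ordered time;
\item RCC5 and RCC8.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first two cases, the upper bound follows by enumerating the weak orders of $2n$ coordinates. Algorithms with running time $2^{O(n\log n)}$ are given in \cite{EL23b} for partially ordered time and in \cite{JLO21} for RCC8, of which RCC5 is a fragment.

For the lower bounds, we translate each instance of Theorem \ref{th:compression} into an equisatisfiable network with $O(N/\log N)$ variables. In case 2, this is Lemma \ref{lem:planar}, and in case 1 we continue with Lemma \ref{lem:transfer}. In case 3, we use Lemma \ref{lem:poset}, where $q(\Delta+3q+1)^5=O(q^{16})=O(N^{4/5})$.

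In case 4, we take the network of case 3 and read $<$ as proper inclusion. Its three kinds of constraints become relations of RCC5, and hence of RCC8. A solution by regions is a solution in a partial order. Conversely, given a finite partial order, choose pairwise disjoint closed discs for its elements. Mapping $u$ to the union of the discs of all $v\le u$ embeds the order into the regular closed sets of the plane.

In each case, there is thus a constant $c$ such that the networks have $n$ variables with $n\log_2n\le cN$. An algorithm with running time $O(n^{\delta n})$ would decide 3-colourability of $G$ in time $2^{\delta cN+O(N/\log N)}$. For $\delta=\gamma/(2c)$, this contradicts Proposition \ref{prop:eth}.
\end{proof}

\subsection{Fragments of the interval algebra}

The lower bound relies on a coupling of the two axes. Without it, a sweep from left to right only has to remember which endpoints it has passed. This is the usual dynamic programming over subsets; see \cite{LGE26} for a single-exponential algorithm of this kind for a fragment of the interval algebra.

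\begin{lemma}\label{lem:sweep}
Networks of rectangular relations can be decided in time $5^nn^{O(1)}$.
\end{lemma}

\begin{proof}
A \emph{state} is a vector in $\{0,1,2\}^n$, recording how many endpoints of each interval have been passed. A \emph{step} increments a non-empty set of entries by one. There are fewer than $5^n$ steps in all, since an entry has five possible transitions. Paths from $(0,\dots,0)$ to $(2,\dots,2)$ correspond to the possible weak orders of the endpoints.

Project such a path onto two variables. Their relation is $L$ iff the projection takes the step $(1,0)\to(2,0)$, and it is $A$ iff the projection takes the step $(1,0)\to(2,1)$. The converses are symmetric. In the remaining cases, the projection visits $(1,1)$. The step that enters $(1,1)$ then determines the comparison of the left endpoints, and the step that leaves it determines the comparison of the right endpoints. A rectangular constraint therefore amounts to forbidding certain projected steps. Delete all steps with a forbidden projection and test reachability.
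\end{proof}

There are $2^4(7^2+1)=800$ rectangular relations. Adding mere disequality of intervals to them brings back the full lower bound.

\begin{proposition}\label{prop:neq}
Let $\Gamma$ consist of the rectangular relations and $\ne$. Under ETH, $\Sat(\Gamma)$ has complexity $2^{\Theta(n\log n)}$.
\end{proposition}

\begin{proof}
Consider a placement instance of side $k$. Introduce variables for the unit intervals $[i,i+1]$, with $1\le i<2k$, and for the intervals $[i,k+j]$, with $i,j\in[k]$. Fix the basic relations between them. Each token becomes a variable that contains $[k,k+1]$, is contained in $[1,2k]$, and has no endpoint in the interior of a unit interval. These constraints are rectangular, and they force the token to equal some $[i,k+j]$. Use $\ne$ to exclude the cells $(i,j)$ outside its track. A conflict says that two left endpoints, or two right endpoints, are different, which is again rectangular. The number of variables is linear in the weight, and we conclude as in Theorem \ref{th:main}.
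\end{proof}

Call a relation \emph{open} if it is a union of some of $L,O,D,\bar L,\bar O,\bar D$, that is, if it excludes coinciding endpoints. This is the setting of the six-atom algebra of Golumbic and Shamir \cite{GS93}. An open relation is either rectangular or twisted. It is \emph{convex} if, on pairs of intervals with four distinct endpoints, it is defined by a conjunction of strict inequalities between endpoints. Convex relations are rectangular.

\begin{lemma}\label{lem:nonconvex}
Let $R$ be open and rectangular, but not convex. Then $U\not\subseteq V$ can be expressed over $\{O,D,R\}$ with two auxiliary variables.
\end{lemma}

\begin{proof}
We consider $R$ on pairs $I=[x,y]$, $J=[x',y']$. We claim that, possibly after passing to the converse, $L\subsetneq R$ and $O\not\subseteq R$. The relations $\emptyset,L,\bar L$ are convex, so $R$ is none of them. If the claim fails, then $L\subseteq R$ implies $O\subseteq R$, and $\bar L\subseteq R$ implies $\bar O\subseteq R$. In particular, the core is a non-empty product. But then $R$ is defined by the inequalities that describe its core, together with $x'<y$ if $L\not\subseteq R$ and $x<y'$ if $\bar L\not\subseteq R$. This contradicts non-convexity and proves the claim.

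Since $R$ is rectangular and omits $O$, it omits $\bar D$ or $D$.

Suppose that it omits $\bar D$. Then $R$ consists of $L$ and at least one of $D,\bar O,\bar L$. The right endpoints of the intervals $I$ with $I\,R\,V$ are exactly the points outside $V$. Moreover, the right endpoint of $I$ is interior to $U$ iff some $K$ satisfies $I\,O\,K$ and $U\,D\,K$. These three constraints therefore say that $U$ has an interior point outside $V$, that is, $U\not\subseteq V$.

Suppose instead that it omits $D$. Then the left endpoints of the intervals $J$ with $V\,R\,J$ are exactly the points outside $V$. We use the constraints $V\,R\,J$, $\,K\,O\,J$, and $U\,D\,K$.
\end{proof}

Putting these results together, we obtain the classification.

\begin{theorem}\label{th:trichotomy}
Let $\Gamma$ be a set of open relations that contains $O$ and $D$, and assume ETH.
\begin{enumerate}
\item If all relations in $\Gamma$ are convex, then $\Sat(\Gamma)$ is solvable in polynomial time.
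\item If all are rectangular and some is not convex, then $\Sat(\Gamma)$ has complexity $2^{\Theta(n)}$.
\item Otherwise, $\Sat(\Gamma)$ has complexity $2^{\Theta(n\log n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case 1, a network is satisfiable iff its strict inequalities, together with $x<y$ for each interval $[x,y]$, form an acyclic graph. In case 3, $\Gamma$ contains a twisted relation, and Theorem \ref{th:main} applies.

In case 2, the upper bound is Lemma \ref{lem:sweep}. For the lower bound, regard a graph with $N$ vertices and maximum degree at most $4$ as a placement instance. Its vertices are the tokens, every track is $(1,1),(2,2),(3,3)$, the set $C_1$ consists of the edges, and $C_2$ is empty. The solutions are the 3-colourings. Lemmas \ref{lem:planar} and \ref{lem:transfer} turn this instance into a network over $\{O,D,O\cup\bar O\}$ with $O(N)$ variables and constraints. The relation $O\cup\bar O$ is imposed only on intervals that are forced to be concurrent, where it says that neither contains the other. By Lemma \ref{lem:nonconvex}, each such constraint can be expressed over $\Gamma$ with four new variables. The resulting network has $O(N)$ variables, and Proposition \ref{prop:eth} gives the bound.
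\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that, under ETH, network satisfiability has complexity $2^{\Theta(n\log n)}$ for Allen's interval algebra and for four other standard calculi of time and space. Under the same hypothesis, two consequences follow at once. No polynomial-time translation of these networks into propositional satisfiability can use $o(n\log n)$ Boolean variables. Also, no algorithm can decide networks of treewidth $w$ in time $2^{o(w\log w)}n^{O(1)}$, since $w<n$.

Two questions remain open. We made no attempt to optimize the constant $\delta$, and our results do not exclude an algorithm with running time $n^{(1-\varepsilon)n}$. Moreover, Theorem \ref{th:trichotomy} covers only open relations. Proposition \ref{prop:neq} shows that coinciding endpoints are a second source of hardness. It would be interesting to know whether the same three running times account for all fragments of the interval algebra, which would refine the dichotomy of \cite{KJJ03}.

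\begin{thebibliography}{99}\small

\bibitem{All83} J.~F. Allen. Maintaining knowledge about temporal intervals. \emph{Communications of the ACM}, 26(11):832--843, 1983.

\bibitem{BDMSS12} D.~Bresolin, D.~Della Monica, A.~Montanari, P.~Sala, and G.~Sciavicco. Interval temporal logics over strongly discrete linear orders: the complete picture. In \emph{Proc.\ GandALF}, 2012. arXiv:1210.2479.

\bibitem{BJ03} M.~Broxvall and P.~Jonsson. Point algebras for temporal reasoning: algorithms and complexity. \emph{Artificial Intelligence}, 149(2), 2003.

\bibitem{CFG17} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a. Tight lower bounds on graph embedding problems. \emph{Journal of the ACM}, 64(3), 2017.

\bibitem{DJOO20} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, and G.~Osipov. Fine-grained complexity of temporal problems. In \emph{Proc.\ KR}, 2020.

\bibitem{EL21} L.~Eriksson and V.~Lagerkvist. Improved algorithms for Allen's interval algebra: a dynamic programming approach. In \emph{Proc.\ IJCAI}, 2021.

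\bibitem{EL23a} L.~Eriksson and V.~Lagerkvist. Improved algorithms for Allen's interval algebra by dynamic programming with sublinear partitioning. In \emph{Proc.\ IJCAI}, 2023.

\bibitem{EL23b} L.~Eriksson and V.~Lagerkvist. A fast algorithm for consistency checking partially ordered time. In \emph{Proc.\ IJCAI}, 2023.

\bibitem{GS93} M.~C. Golumbic and R.~Shamir. Complexity and algorithms for reasoning about time: a graph-theoretic approach. \emph{Journal of the ACM}, 40(5), 1993.

\bibitem{HS91} J.~Y. Halpern and Y.~Shoham. A propositional modal logic of time intervals. \emph{Journal of the ACM}, 38(4), 1991.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4), 2001.

\bibitem{JL17} P.~Jonsson and V.~Lagerkvist. An initial study of time complexity in infinite-domain constraint satisfaction. \emph{Artificial Intelligence}, 245, 2017.

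\bibitem{JLO21} P.~Jonsson, V.~Lagerkvist, and G.~Osipov. Acyclic orders, partition schemes and CSPs: unified hardness proofs and improved algorithms. \emph{Artificial Intelligence}, 296, 2021.

\bibitem{KG13} E.~J. Kim and D.~Gon\c{c}alves. On exact algorithms for the permutation CSP. \emph{Theoretical Computer Science}, 511, 2013.

\bibitem{KJJ03} A.~Krokhin, P.~Jeavons, and P.~Jonsson. Reasoning about temporal relations: the tractable subalgebras of Allen's interval algebra. \emph{Journal of the ACM}, 50(5), 2003.

\bibitem{LGE26} V.~Lagerkvist, J.~Groven, and L.~Eriksson. Towards single exponential time for temporal and spatial reasoning: a study via redundancy and dynamic programming. arXiv:2605.21267, 2026.

\bibitem{Lig98} G.~Ligozat. Reasoning about cardinal directions. \emph{Journal of Visual Languages and Computing}, 9(1), 1998.

\bibitem{MPS10} A.~Montanari, G.~Puppis, and P.~Sala. Maximal decidable fragments of Halpern and Shoham's modal logic of intervals. In \emph{Proc.\ ICALP}, 2010.

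\bibitem{MPSS10} A.~Montanari, G.~Puppis, P.~Sala, and G.~Sciavicco. Decidability of the interval temporal logic $AB\bar B$ over the natural numbers. In \emph{Proc.\ STACS}, pages 597--608, 2010.

\bibitem{NB95} B.~Nebel and H.-J. B\"urckert. Reasoning about temporal relations: a maximal tractable subclass of Allen's interval algebra. \emph{Journal of the ACM}, 42(1), 1995.

\bibitem{RCC92} D.~A. Randell, Z.~Cui, and A.~G. Cohn. A spatial logic based on regions and connection. In \emph{Proc.\ KR}, 1992.

\bibitem{Tra08} P.~Traxler. The time complexity of constraint satisfaction. In \emph{Proc.\ IWPEC}, 2008.

\bibitem{Ven90} Y.~Venema. Expressiveness and completeness of an interval tense logic. \emph{Notre Dame Journal of Formal Logic}, 31(4), 1990.

\bibitem{VK86} M.~Vilain and H.~Kautz. Constraint propagation algorithms for temporal reasoning. In \emph{Proc.\ AAAI}, 1986.

\end{thebibliography}

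\end{document}
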